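\documentclass[11pt]{article}
\usepackage[total={6in, 8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{CON}[THM]{Conjecture}
\newtheorem{CLA}{Claim}[section]

\begin{document}
\title{A short proof of the Core Conjecture of Hilton and Zhao\\ for maximum degree at least four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a connected simple graph with maximum degree $\Delta\ge 4$ in which the vertices of degree $\Delta$ induce a subgraph of maximum degree at most two. Hilton and Zhao conjectured in 1996 that $G$ has chromatic index $\Delta+1$ only if $|E(G)|>\Delta\lfloor |V(G)|/2\rfloor$. Cao, Chen, Jing and Shan proved this in a series of two papers. We give a short proof that assumes only Vizing's theorem and Vizing's Adjacency Lemma. It deletes one vertex of degree $\Delta$ and records the colors missing at its neighbors in a multigraph on the set of colors.
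\end{abstract}

\section{Introduction}

All graphs are finite and simple unless they are called multigraphs. By Vizing's theorem~\cite{V64}, a graph $G$ with maximum degree $\Delta$ has chromatic index $\Delta$ or $\Delta+1$, and it is called \emph{class 1} or \emph{class 2} accordingly. We say that $G$ is \emph{overfull} when $|E(G)|>\Delta\lfloor |V(G)|/2\rfloor$. Such a graph has too many edges to be covered by $\Delta$ matchings, so it is class 2. The vertices of degree $\Delta$ induce the \emph{core} $G_\Delta$. Write $P^*$ for the Petersen graph with one vertex removed. Hilton and Zhao~\cite{HZ96} predicted that $P^*$ is the only exception to the following rule.

\begin{CON}[Core Conjecture]
If $G\ne P^*$ is a connected class 2 graph with maximum degree $\Delta\ge3$ and $\Delta(G_\Delta)\le 2$, then $G$ is overfull.
\end{CON}

The case $\Delta=3$ is due to Cariolaro and Cariolaro~\cite{CC}, and the case $\Delta=4$ to Cranston and Rabern~\cite{CR}. Cao, Chen, Jing and Shan~\cite{I,II} then treated every $\Delta\ge 4$. Theirs is, to our knowledge, the only earlier proof of the following theorem, and our purpose is to give a simpler one.

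\begin{THM}[Cao, Chen, Jing and Shan]\label{main}
A connected graph $G$ with maximum degree $\Delta\ge4$ and $\Delta(G_\Delta)\le2$ is class 2 if and only if it is overfull.
\end{THM}

The proof in~\cite{II} rests on the theory of pseudo-multifans and lollipops developed in~\cite{I}. It uses that theory to establish three structural theorems, and it ends with a counting argument. We work instead with colorings of $G-r$, where $r$ has degree $\Delta$, and regard each neighbor of $r$ as an edge joining the colors that it misses. In the resulting multigraph a Kempe change moves at most two ends of edges. The proof consists of two extremal arguments in this multigraph: one makes a certain path as long as possible, and the other makes a certain subgraph, the kernel, as small as possible.

Several ingredients come from earlier work. Coloring $G-r$ and then choosing distinct missing colors at the neighbors of $r$ is a known way to prove Vizing's theorem; see Ehrenfeucht, Faber and Kierstead~\cite{EFK} and~\cite[Section 17.2]{BM}. Kostochka~\cite{K} encodes fans by an auxiliary digraph. Our Lemma~\ref{spine} is Vizing's fan argument in another form, and the cycles of our multigraph are the rotations of~\cite{I}. The first extremal argument adapts ideas from~\cite{I,II}: Lemma~\ref{reach} and Claim~\ref{onspine} correspond to Claims 4.5 and 4.2 of~\cite{II}, Claim~\ref{closed} corresponds to Lemma 5.1(d) of~\cite{I}, and the end of Section~\ref{sec4} extends Claim 4.7 of~\cite{II}. The main saving comes from the second extremal argument, which has no counterpart there. It makes the non-adjacency theorems of~\cite{I} unnecessary, and it reduces Sections 5 and 6 of~\cite{II} to the few lines of our Section~\ref{sec6}. No result of~\cite{I,II} is assumed.

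Section~\ref{sec2} derives Theorem~\ref{main} from Theorems~\ref{one} to~\ref{near}. Section~\ref{sec3} introduces the multigraph and its basic properties. The three theorems are proved, in order, in Sections~\ref{sec4}, \ref{sec5} and~\ref{sec6}.

\section{Proof of Theorem~\ref{main}}\label{sec2}

Let $V_i$ be the set of vertices of degree $i$ in $G$, and put $N_i(w)=N(w)\cap V_i$. An \emph{edge $\Delta$-coloring} assigns colors from $\{1,\dots,\Delta\}$ to the edges so that adjacent edges get different colors. A connected class 2 graph with maximum degree $\Delta$ is \emph{$\Delta$-critical} if deleting any edge leaves an edge $\Delta$-colorable graph. Vizing's theorem implies that every class 2 graph with maximum degree $\Delta$ has a $\Delta$-critical subgraph. We use \emph{Vizing's Adjacency Lemma}~\cite{V65} in the following form: if $xy$ is an edge of a $\Delta$-critical graph, then $x$ has at least $\max\{2,\Delta+1-d(y)\}$ neighbors of degree $\Delta$.

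As in~\cite{II}, an \emph{HZ-graph} is a connected class 2 graph $G$ with $\Delta(G_\Delta)\le2$. The next lemma is due to Hilton and Zhao~\cite{HZ92}. We include its standard proof.

\begin{LEM}\label{basic}
An HZ-graph $G$ with maximum degree $\Delta\ge4$ is $\Delta$-critical, and $V(G)=V_\Delta\cup V_{\Delta-1}$. Each $r\in V_\Delta$ has two neighbors in $V_\Delta$ and $\Delta-2$ neighbors in $V_{\Delta-1}$.
\end{LEM}

\begin{proof}
Let $F$ be a $\Delta$-critical subgraph of $G$ and let $y\in V(F)$. By the Adjacency Lemma, $y$ has a neighbor $r$ in $F$ with $d_F(r)=\Delta$, and $r$ has at least two neighbors of degree $\Delta$ in $F$. As $\Delta(G_\Delta)\le2$, there are exactly two, and $r$ has no other neighbor in $V_\Delta$. Hence $d_F(y)\ge\Delta-1$, again by the Adjacency Lemma, and $d_G(y)=\Delta$ only if $d_F(y)=\Delta$. So $d_F(y)=d_G(y)$ for all $y\in V(F)$. Since $G$ is connected, $F=G$, and the lemma follows.
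\end{proof}

In the next three theorems, $G$ is an HZ-graph with maximum degree $\Delta\ge4$ and $r\in V_\Delta$. The first is a step towards the second, which is Theorem 2.3(i) of~\cite{II}.

\begin{THM}\label{one}
If $u\in N_\Delta(r)$, then $|N_{\Delta-1}(u)\setminus N_{\Delta-1}(r)|\le1$.
\end{THM}

\begin{THM}\label{equal}
If $u\in N_\Delta(r)$, then $N_{\Delta-1}(u)=N_{\Delta-1}(r)$.
\end{THM}

\begin{THM}\label{near}
The following statements hold.
\begin{enumerate}[(i)]
\item In some edge $\Delta$-coloring of $G-r$, one color appears at every neighbor of $r$.
\item Every vertex of $V_{\Delta-1}$ at distance at most two from $N_{\Delta-1}(r)$ lies in $N_{\Delta-1}(r)$.
\end{enumerate}
\end{THM}

\begin{proof}[Proof of Theorem~\ref{main}]
We must show that an HZ-graph $G$ with $\Delta\ge4$ is overfull. Fix $r\in V_\Delta$, let $S=N_{\Delta-1}(r)$, and let $U$ be the set of vertices of $V_\Delta$ that have a neighbor in $S$. By Theorem~\ref{near}(ii), every vertex of $V_{\Delta-1}$ with a neighbor in $S\cup U$ lies in $S$. By Theorem~\ref{equal}, every vertex of $V_\Delta$ with a neighbor in $U$ lies in $U$. So no edge leaves $S\cup U$. Therefore $V(G)=S\cup U$ and $V_{\Delta-1}=S$.

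Every vertex of $G-r$ outside $N(r)$ now has degree $\Delta$, so the color in Theorem~\ref{near}(i) forms a perfect matching of $G-r$. Thus $n=|V(G)|$ is odd, and
\[
2|E(G)|=\Delta n-(\Delta-2)>\Delta(n-1)=2\Delta\lfloor n/2\rfloor. \qedhere
\]
\end{proof}

\section{Definitions and preliminary results}\label{sec3}

From now on, $G$ is an HZ-graph with maximum degree $\Delta\ge4$ and $r\in V_\Delta$. We write $N_\Delta(r)=\{u,v\}$ and $S=N_{\Delta-1}(r)$. A vertex of $N_{\Delta-1}(u)\setminus S$ is called \emph{outer}.

A \emph{coloring} always means an edge $\Delta$-coloring of $G-r$. A vertex \emph{misses} a color if none of its edges in $G-r$ has that color. Each vertex of $S$ misses two colors. Each of $u$, $v$ and the vertices of $V_{\Delta-1}\setminus S$ misses one color, and the remaining vertices miss none.

An \emph{$(\alpha,\beta)$-chain} is a component of the subgraph formed by the edges colored $\alpha$ or $\beta$. A vertex $w$ that misses exactly one of $\alpha$ and $\beta$ is an end of such a chain, which is then a path. The \emph{$(\alpha,\beta)$-swap at $w$} exchanges the two colors on this path. It changes the missing colors only at the two ends. An $(\alpha,\alpha)$-swap does nothing. We often keep the name $\varphi$ for a coloring after modifying it.

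\subsection{The color graph}

The \emph{color graph} $H_\varphi$ of a coloring $\varphi$ is a multigraph whose vertices are the $\Delta$ colors and whose edges are the $\Delta$ neighbors of $r$. Each $s\in S$ is an edge joining the two colors that it misses, and each of $u,v$ is a loop at the color that it misses. The \emph{degree} of a color is the number of edges at it, so a loop counts once. Two parallel edges form a cycle, but loops are not counted as cycles. A \emph{tree component} is a component without loops and cycles. It is either an isolated color or has at least two colors of degree one.

If an end $w$ of an $(\alpha,\beta)$-chain lies in $N(r)$ and misses $\alpha$, then the swap on this chain \emph{moves} the edge $w$ from $\alpha$ to $\beta$. A swap has no other effect on $H_\varphi$. In particular it moves at most two edges.

We call $\varphi$ \emph{good} if $H_\varphi$ has exactly one tree component.

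\begin{LEM}\label{tree}
Every color graph has a tree component, and a good coloring exists.
\end{LEM}

\begin{proof}
Suppose that a multigraph has as many edges as vertices and no tree component. Then each component has exactly one cycle or loop. Direct the edges around it and away from it. The heads give distinct representatives for the edges, that is, each edge is assigned one of its ends and no end is used twice. In $H_\varphi$, distinct representatives are colors for the edges at $r$ that extend $\varphi$ to $G$. This is impossible, so $H_\varphi$ has a tree component.

By Lemma~\ref{basic}, $G-ru$ has an edge $\Delta$-coloring. Let $\varphi$ be its restriction to $G-r$. The colors used at $r$ are distinct representatives for the edges of $H_\varphi$ other than $u$. Every tree component contains an unused color, and only one color is unused. So $\varphi$ is good.
\end{proof}

For a good coloring, $T$ denotes the tree component, and every color of $T$ is called a \emph{root}.

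\begin{LEM}\label{spine}
Let $\varphi$ be good.
\begin{enumerate}[(a)]
\item The loops $u$ and $v$ lie in the same component $B$ of $H_\varphi$, and $B$ has no cycle.
\item Let $\gamma_0,s_1,\gamma_1,\dots,s_p,\gamma_p$, where $p\ge0$, be the path in $B$ from the color missed by $u$ to the color missed by $v$. Put $s_0=u$ and $s_{p+1}=v$. For every root $\tau$ and $0\le i\le p$, the vertices $s_i$ and $s_{i+1}$ are the ends of one $(\gamma_i,\tau)$-chain.
\end{enumerate}
\end{LEM}

\begin{proof}
Counting edges shows that one component $B$ has one more edge than it has colors, and that every component other than $B$ and $T$ has as many edges as colors. Obtain $D$ from $B$ by repeatedly deleting a color of degree one together with its edge. Then $D$ is connected, $|E(D)|=|V(D)|+1$, and all degrees in $D$ are at least two.

Fix a root $\tau$. The edges outside $D$ have distinct representatives outside $V(D)\cup\{\tau\}$: direct the edges of $B$ away from $D$, direct those of $T$ away from $\tau$, and treat the other components as in Lemma~\ref{tree}. Now take $\gamma\in V(D)$ and an edge $w$ of $D$ at $\gamma$, and do the $(\gamma,\tau)$-swap at $w$. The chosen representatives are still available. The edges of $D$ now form a multigraph $D'$ on $V(D)\cup\{\tau\}$ with as many edges as colors. Since the coloring does not extend to $G$, the multigraph $D'$ has a tree component.

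The swap moved one or two edges of $D$ from $\gamma$ to $\tau$. If $\gamma$ had degree at least three in $D$, then $D'$ would have no isolated color and at most one color of degree one, and hence no tree component. So all degrees in $D$ equal two. Their sum is $2|E(D)|-2$, so $D$ contains both loops and is a path with a loop at each end. This proves (a). If the swap moved only one of the two edges of $D$ at $\gamma$, then $D'$ would consist of two paths, each carrying a loop. So it moves both, which proves (b).
\end{proof}

\subsection{Spine, kernel and stems}

Let $\varphi$ be good. We keep the notation of Lemma~\ref{spine}, and call the path in (b), together with the two loops, the \emph{spine}. The \emph{kernel} is the set of edges of $H_\varphi$ that lie on the spine or on a cycle. Their ends are the \emph{kernel colors}, and each kernel color meets exactly two kernel edges. A vertex of $G-r$ is \emph{free} if it is not a kernel edge. Thus the free vertices are the remaining edges of $H_\varphi$, which we call \emph{free edges}, and the vertices outside $N(r)$.

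Choose a root $\tau$, and let $K_\tau$ consist of $\tau$ and the kernel colors. The free edges form a forest on the set of all colors, and each of its components contains exactly one color of $K_\tau$. A free edge with an end $\alpha\in K_\tau$ is a \emph{stem}. The tree that it cuts off from $\alpha$ is its \emph{branch}, and the colors of the branch \emph{hang from} $\alpha$; see Figure~\ref{fig}. Every color outside $K_\tau$ lies in exactly one branch. To \emph{move the stem to} $\beta\in K_\tau$ is to do the $(\alpha,\beta)$-swap at it. This may move a second edge as well.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[c/.style={circle,draw,minimum size=6.5mm,inner sep=0pt},
 d/.style={circle,draw,minimum size=2.5mm,inner sep=0pt}]
\node[c] (g0) at (0,0) {$\gamma_0$};
\node[c] (g1) at (1.6,0) {$\gamma_1$};
\node[c] (g2) at (3.2,0) {$\gamma_2$};
\draw[very thick] (g0) -- node[below] {$s_1$} (g1);
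\draw[very thick] (g1) -- node[below] {$s_2$} (g2);
\draw[very thick] (g0) to[out=150,in=210,looseness=7] node[left] {$u$} (g0);
\draw[very thick] (g2) to[out=30,in=-30,looseness=7] node[right] {$v$} (g2);
\node[d] (a) at (1.6,1.1) {};
\node[d] (b) at (2.3,1.6) {};
\draw[dashed] (g1) -- (a);
\draw (a) -- (b);
\node[d] (c1) at (5.6,0) {};
\node[d] (c2) at (6.8,0) {};
\node[d] (c3) at (6.2,1.1) {};
\draw[very thick] (c1) -- (c2) -- (c3) -- (c1);
\node[c] (t) at (8.5,0) {$\tau$};
\node[d] (t1) at (8,1.1) {};
\node[d] (t2) at (9,1.1) {};
\draw[dashed] (t1) -- (t) -- (t2);
\node at (1.6,-0.9) {$B$};
\node at (8.5,-0.9) {$T$};
\end{tikzpicture}
\caption{The color graph of a good coloring. Kernel edges are thick, and the stems for the root $\tau$ are dashed.}\label{fig}
\end{figure}

\begin{LEM}\label{swap}
Let $\varphi$ be good with a root $\tau$, and do an $(\alpha,\beta)$-swap with $\alpha,\beta\in K_\tau$.
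\begin{enumerate}[(a)]
\item If no kernel edge moves, then the new coloring is good, it has the same kernel and spine, and $\tau$ is still a root.
\item If exactly one kernel edge moves, then the new coloring is good and has a smaller kernel.
\item If $\beta=\tau$ and the swap is done at a free vertex, then the new coloring is good, it has the same spine, and $\tau$ is still a root. Either no kernel edge moves, or a cycle is opened into a path of the tree component.
\end{enumerate}
\end{LEM}

\begin{proof}
The only free edges that can move are stems, and they take their branches with them. This gives (a). It also shows that free edges stay free, and that tree components can be counted in the multigraph formed on $K_\tau$ by the old kernel edges.

For (b), let the kernel edge move from $\alpha$ to $\beta$. In the multigraph just described, $\alpha$ now has degree one, $\tau$ has degree zero or one, and all other colors have degree at least two. So there is at most one tree component, and the new coloring is good by Lemma~\ref{tree}. The old kernel edge that remains at $\alpha$ is no longer in the kernel.

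In (c), at most one kernel edge moves, and by Lemma~\ref{spine}(b) it is not on the spine. If it lies on a cycle, then that cycle becomes a path from $\alpha$ to $\tau$.
\end{proof}

\begin{LEM}\label{reach}
Let $\varphi$ be good with a root $\tau$, and let an outer vertex $x$ miss $\lambda$. Let $\alpha=\lambda$ if $\lambda\in K_\tau$, and otherwise let $\alpha$ be the color from which $\lambda$ hangs. Then one $(\alpha,\tau)$-swap gives a good coloring with the same spine in which $x$ misses a root. One more swap gives a good coloring with the same spine in which $x$ misses $\gamma_0$.
\end{LEM}

\begin{proof}
Do the $(\alpha,\tau)$-swap at $x$ if $\lambda\in K_\tau$, and otherwise at the stem of the branch containing $\lambda$. By Lemma~\ref{swap}(c), $x$ now misses a root $\tau'$. Then do the $(\gamma_0,\tau')$-swap at $x$, and apply Lemma~\ref{swap}(c) again.
\end{proof}

\begin{LEM}\label{slide}
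Let $\varphi$ be good and let an outer vertex $x$ miss $\gamma_0$. Then $\varphi(ux)$ lies in $B$. Recoloring $ux$ with $\gamma_0$ gives a good coloring, and it changes the color graph only by moving $u$ to $\varphi(ux)$.
\end{LEM}

\begin{proof}
Only $u$ and $x$ change their missing colors. Since $B$ keeps the loop $v$, no tree component is created. So the new coloring is good, and $\varphi(ux)$ lies in $B$ by Lemma~\ref{spine}(a).
\end{proof}

\subsection{Tight colorings}

A good coloring is \emph{tight} if its kernel has as few edges as possible.

\begin{LEM}\label{tight}
Let $\varphi$ be tight and let $\tau$ be any root.
\begin{enumerate}[(a)]
\item If $\alpha,\beta\in K_\tau$, then no $(\alpha,\beta)$-chain has exactly one end in the kernel. Hence an $(\alpha,\beta)$-swap at a free vertex gives a tight coloring with the same kernel and the same stems. If $\gamma_0\in\{\alpha,\beta\}$, this swap changes no edge at $u$.
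\item If $w\in N_{\Delta-1}(u)$ is free and misses a color of $K_\tau$, then $\varphi(uw)\notin K_\tau$.
\end{enumerate}
\end{LEM}

\begin{proof}
The first two assertions of (a) follow from Lemma~\ref{swap}(b) and (a). The third holds because $u$ misses $\gamma_0$, so it could lie on the chain only as an end. For (b), use (a) to make $w$ miss $\gamma_0$ without changing $\varphi(uw)$. Then the single edge $uw$ is a $(\gamma_0,\varphi(uw))$-chain with exactly one end in the kernel. So $\varphi(uw)\notin K_\tau$ by (a).
\end{proof}

\section{Proof of Theorem~\ref{one}}\label{sec4}

We show that there is at most one outer vertex. Call a good coloring \emph{optimal} if its spine is as long as possible.

\begin{CLA}\label{onspine}
If $\varphi$ is optimal and an outer vertex $x$ misses $\gamma_0$, then $\varphi(ux)$ is on the spine.
\end{CLA}

\begin{proof}
Otherwise, by Lemma~\ref{slide}, $\sigma=\varphi(ux)$ hangs from some $\gamma_i$. If $i=0$, recoloring $ux$ with $\gamma_0$ lengthens the spine. If $i>0$, move the stem of the branch containing $\sigma$ to a root. This swap involves neither $\gamma_0$ nor $\sigma$, and by Lemma~\ref{swap}(c) it makes $\sigma$ a root of a good coloring. That contradicts Lemma~\ref{slide}.
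\end{proof}

\begin{CLA}\label{closed}
Let $\varphi$ be good, let an outer vertex $x$ miss $\gamma_0$, and let $\varphi(ux)=\gamma_i$. If $i<j\le p$, then no $(\gamma_0,\gamma_j)$-chain has exactly one end in the kernel.
\end{CLA}

\begin{proof}
We have $1\le i<j$, so the kernel edges at $\gamma_0$ and $\gamma_j$ are the four distinct edges $s_0,s_1,s_j,s_{j+1}$, and each is an end of a $(\gamma_0,\gamma_j)$-chain. Suppose that the chain starting at $s_1$, or the one starting at $s_j$, ends at a free vertex. The swap on it gives a good coloring by Lemma~\ref{swap}(b). But it closes $s_1,\dots,s_j$ into a cycle in the component of a loop, contrary to Lemma~\ref{spine}(a). It therefore suffices to show that $s_1$ and $s_j$ are not the ends of the same chain.

Suppose that they are. The swap on this chain gives a good coloring $\varphi'$ with the same tree component and with spine colors
\[
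\gamma_0,\ \gamma_{j-1},\ \gamma_{j-2},\ \dots,\ \gamma_1,\ \gamma_j,\ \dots,\ \gamma_p
\]
in this order. The vertex $x$ still misses $\gamma_0$. Recolor $ux$ with $\gamma_0$ in both $\varphi$ and $\varphi'$, as in Lemma~\ref{slide}. Both spines now start at $\gamma_i$, the first with the edge $s_{i+1}$ and the second with the edge $s_i$. Let $\tau$ be a root. By Lemma~\ref{spine}(b), the $(\gamma_i,\tau)$-chain starting at $u$ ends at $s_{i+1}$ in the first coloring and at $s_i$ in the second. This is impossible, since the two colorings have the same edges of color $\gamma_i$ and the same edges of color $\tau$.
\end{proof}

\begin{CLA}\label{hang}
If $\varphi$ is optimal, $x$ is outer and $\varphi(ux)=\gamma_j$, then the color missed by $x$ does not hang from $\gamma_j$.
\end{CLA}

\begin{proof}
Suppose that $x$ misses a color $\lambda$ hanging from $\gamma_j$, and let $Q$ be the path in $B$ from $\gamma_j$ to $\lambda$. Note that $j\ge1$. Do the $(\gamma_j,\lambda)$-swap at $s_j$.

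Assume first that $s_{j+1}$ does not move. The spine is then cut into a path from the loop $u$ to $\lambda$ and a path from $\gamma_j$ to the loop $v$. Every color of $B$ is still connected to $\lambda$ or to $\gamma_j$, and hence to a loop, so the new coloring is good. If an edge of $Q$ has moved, then $Q$ has become a cycle through $\lambda$ or $\gamma_j$, contrary to Lemma~\ref{spine}(a). Otherwise $Q$ joins the two paths into a longer spine, contrary to optimality.

So the ends of the chain are $s_j$ and $s_{j+1}$. The new coloring is optimal: $\lambda$ has replaced $\gamma_j$ on the spine, and $\gamma_j$ hangs from $\lambda$ through $Q$. The chain avoids $x$, so $x$ still misses $\lambda$ and $ux$ still has color $\gamma_j$. Let $\tau$ be a root, and do the $(\lambda,\tau)$-swap and then the $(\tau,\gamma_0)$-swap at $x$. By Lemma~\ref{swap}(c) the spine is unchanged. Now $x$ misses $\gamma_0$ and the color $\gamma_j$ of $ux$ is off the spine, contrary to Claim~\ref{onspine}.
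\end{proof}

Suppose now that $x$ and $x'$ are distinct outer vertices. For an optimal coloring, let $A$ consist of $\gamma_0$, the colors hanging from $\gamma_0$, and the roots. By Lemma~\ref{reach} there is an optimal coloring $\varphi$ in which $x$ misses $\gamma_0$. If $x'$ misses a color outside $A$, then the swap of Lemma~\ref{reach} that makes $x'$ miss a root does not involve $\gamma_0$. So we may assume that both $x$ and $x'$ miss colors of $A$.

Consider a $(\gamma_0,\tau)$-swap at a free vertex, where $\tau$ is any root. By Lemma~\ref{spine}(b) its chain has no end in the kernel, and in particular it avoids $u$. The swap therefore preserves the spine, the set $A$ and the colors of the edges at $u$, and both $x$ and $x'$ still miss colors of $A$. By Lemma~\ref{reach}, such swaps suffice to make either one of $x,x'$ miss $\gamma_0$. Hence both $\varphi(ux)$ and $\varphi(ux')$ are on the spine, by Claim~\ref{onspine}. Name the two vertices so that
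\[
\varphi(ux)=\gamma_i,\qquad \varphi(ux')=\gamma_j,\qquad i<j,
\]
and make $x$ miss $\gamma_0$. Let $\lambda\in A$ be the color that $x'$ then misses.

\smallskip\noindent\textbf{Case 1: $\lambda=\gamma_0$.} The edge $ux'$ is a $(\gamma_0,\gamma_j)$-chain, and it contradicts Claim~\ref{closed}.

\smallskip\noindent\textbf{Case 2: $\lambda$ hangs from $\gamma_0$.} Move the stem of the branch containing $\lambda$ to $\gamma_j$. By Claim~\ref{closed} the chain has no end in the kernel, and so it avoids $u$. The new coloring is optimal, $ux'$ still has color $\gamma_j$, and $\lambda$ hangs from $\gamma_j$. This contradicts Claim~\ref{hang}.

\smallskip\noindent\textbf{Case 3: $\lambda$ is a root.} Do the $(\gamma_j,\lambda)$-swap at $x'$. By Lemma~\ref{swap}(c) the spine is unchanged. Now $ux'$ has color $\lambda$ and $x'$ misses $\gamma_j$, while $x$ still misses $\gamma_0$ and $ux$ still has color $\gamma_i$. By Claim~\ref{closed}, the $(\gamma_0,\gamma_j)$-swap at $x'$ moves no kernel edge. It gives an optimal coloring in which $x'$ misses $\gamma_0$ and the color $\lambda$ of $ux'$ is off the spine. This contradicts Claim~\ref{onspine} and proves Theorem~\ref{one}. \qed

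\section{Proof of Theorem~\ref{equal}}\label{sec5}

Both $S$ and $N_{\Delta-1}(u)$ have $\Delta-2$ elements. So, by Theorem~\ref{one}, at most one vertex of $S$ is nonadjacent to $u$.

\begin{LEM}\label{free}
A good coloring has at most one free edge. If it has one, then that edge is a vertex of $S$ nonadjacent to $u$.
\end{LEM}

\begin{proof}
Call a pair $(\varphi,\tau)$, consisting of a tight coloring and a root, \emph{minimal} if it has as few stems as possible. By Lemma~\ref{tight}(a), moving a stem keeps a pair minimal. We first show that no stem of a minimal pair is adjacent to $u$ in $G$.

Suppose that a stem $s$ is adjacent to $u$, and move it to $\gamma_0$. By Lemma~\ref{tight}(b), the color $\sigma=\varphi(us)$ lies in a branch. Let $w$ be the stem of that branch. If $w=s$, recolor $us$ with $\gamma_0$. This moves both $s$ and $u$ from $\gamma_0$ to $\sigma$. The branch, together with $s$ and $u$, becomes a component containing a cycle, and the rest of $B$ keeps the loop $v$. So the new coloring is good, and it violates Lemma~\ref{spine}(a).

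Hence $w\ne s$. Move $w$ to $\tau$. Then $\sigma$ is a root, and it is still the color of $us$. If $s$ is still at $\gamma_0$, then Lemma~\ref{tight}(b) fails for the root $\sigma$. So $s$ has moved to $\tau$ too, and $T$ contains at least two stems. Taking a leaf of $T$ as the root instead leaves only one stem in $T$, contrary to minimality.

It follows that a minimal pair has at most one stem. Suppose that it has one, say $y$, and move $y$ to $\tau$. Then $T$ contains all the free edges. With any leaf of $T$ as the root we again have a minimal pair, whose stem is the edge at that leaf. This stem is nonadjacent to $u$, so it is $y$. Thus every leaf of $T$ meets $y$, and $y$ is the only edge of $T$.

So a tight coloring has at most one free edge, and therefore so does every good coloring. A good coloring with exactly one free edge is then tight and forms a minimal pair with any root. Its free edge is a stem, and so is nonadjacent to $u$.
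\end{proof}

To prove Theorem~\ref{equal}, suppose that there is an outer vertex $x$. Let $y$ be the vertex of $S$ nonadjacent to $u$, and take a tight coloring $\varphi$ with a root $\tau$. By Lemma~\ref{tight}(b) applied to $x$, some color lies outside $K_\tau$. So there is a free edge, and by Lemma~\ref{free} it is $y$ and is the only one. Move $y$ to $\tau$. Then $T$ consists of $y$ and its two ends $\tau$ and $\sigma$, and the other $\Delta-2$ colors are kernel colors.

Apply Lemma~\ref{tight}(b) to $x$ with each of the two roots. It shows that $\varphi(ux)$ and the color missed by $x$ are $\sigma$ and $\tau$ in some order. By symmetry, assume that $\varphi(ux)=\sigma$ and $x$ misses $\tau$.

As $\Delta\ge4$, there is a kernel color $\gamma\ne\gamma_0$. (This is the step that fails for $P^*$.) Do the $(\tau,\gamma)$-swap at $x$. It moves $y$ from $\tau$ to $\gamma$, since otherwise Lemma~\ref{tight}(b) would fail for the root $\sigma$. Next do the $(\gamma,\sigma)$-swap at $x$. Now
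\[
\varphi(ux)=\gamma,\qquad x\text{ misses }\sigma,\qquad y\text{ has ends }\gamma\text{ and }\sigma,
\]
and $\tau$ is isolated. The last swap moved either no edge, or one kernel edge from $\gamma$ to $\sigma$.

\smallskip\noindent\textbf{Case 1: no edge moved.} The coloring is still tight. Move the stem $y$ first to $\gamma_0$ and then to $\tau$. By Lemma~\ref{tight}(a), $ux$ keeps the color $\gamma$. Also $x$ still misses $\sigma$, which is now a root. This contradicts Lemma~\ref{tight}(b).

\smallskip\noindent\textbf{Case 2: a kernel edge moved.} Then $y$ has been inserted into the spine or into a cycle, so the coloring is good and has no free edge. Do the $(\sigma,\tau)$-swap and then the $(\tau,\gamma_0)$-swap at $x$. By Lemma~\ref{swap}(c), neither swap moves an edge, because opening a cycle would create at least two free edges, contrary to Lemma~\ref{free}. Now $x$ misses $\gamma_0$, and we recolor $ux$ with $\gamma_0$. By Lemma~\ref{slide} the result is good. The loop $u$ has left the color $\gamma_0$, which now has degree one, so its remaining edge is free. By Lemma~\ref{free} this edge is $y$. But the ends of $y$ are $\gamma$ and $\sigma$, a contradiction.

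\smallskip
So there is no outer vertex, and $N_{\Delta-1}(u)=S$. \qed

\section{Proof of Theorem~\ref{near}}\label{sec6}

By Theorem~\ref{equal} and Lemma~\ref{free}, no good coloring has a free edge. Hence every good coloring is tight, its kernel is $N(r)$, and its tree component is a single color $\tau$. No neighbor of $r$ misses $\tau$, which proves (i). Moreover $K_\tau$ contains every color, so Lemma~\ref{tight}(a) gives:
\begin{equation}\label{ends}
\text{in a good coloring, no chain has exactly one end in $N(r)$.}
\end{equation}

For (ii), suppose that $x\in V_{\Delta-1}\setminus S$ is at distance at most two from some $s\in S$. Take a good coloring, and let $s$ miss $\alpha$ and $\beta$. By~\eqref{ends}, no swap at $x$ changes the color graph, so all the colorings below are good. First make $x$ miss $\alpha$ by a swap at $x$. If $s$ and $x$ are adjacent, then the edge $sx$ is a chain that violates~\eqref{ends}.

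So there is a path $szx$, and $z\ne r$. Let $\delta$ be the color of $zx$. Do the $(\alpha,\delta)$-swap and then the $(\delta,\beta)$-swap at $x$. Now $zx$ has color $\alpha$ and $x$ misses $\beta$. Let $\varepsilon$ be the current color of $sz$, and do the $(\beta,\varepsilon)$-swap at $x$. Since $s$ misses $\beta$, it could lie on this chain only as an end, which~\eqref{ends} forbids. So $sz$ keeps the color $\varepsilon$. Then $szx$ is an $(\alpha,\varepsilon)$-chain with ends $s$ and $x$, contrary to~\eqref{ends}. \qed

\end{document}
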